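\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newcommand\Kl{\mathrm{Kl}}
\newcommand\OO{\mathrm{O}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\ba{\bm{a}}
\newcommand\bb{\bm{b}}
\newcommand\bu{\bm{u}}
\newcommand\by{\bm{y}}
\newcommand\Da{\Delta^{\ast}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[The size of sums of products of Kloosterman sums]{The size of sums of products of Kloosterman sums\\ to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

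\begin{document}

\begin{abstract}
We determine the maximal order of complete sums of products of $k\geqslant3$ shifted Kloosterman sums modulo $p^n$, uniformly in $p\geqslant p_0(k)$, in $n$, and in the alignment of the shifts. The upper bound holds for every prime and sharpens a theorem of Mili\'cevi\'c, Robinson, and Shupe. It comes from a finer estimate for individual tuples of shifts, which has a converse and gives square-root cancellation generically. We also find the exponents of all moments of order at least two, and the maximal order of additively twisted sums, which depends on the splitting of a Bessel polynomial modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of products}
When H\"older's inequality or Weyl differencing is applied to an expression containing the normalized Kloosterman sums
\[ \Kl_2(a;q)=\frac1{\sqrt q}\sum_{\substack{z\bmod q\\(z,q)=1}}e\Big(\frac{z+a\bar z}q\Big), \]
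one is led to the complete sums
\begin{equation}
\label{basic-sum}
S(\ba,h;q)=\sum_{\substack{x\bmod q\\(x+a_i,q)=1}}\Kl_2(x+a_1;q)\cdots\Kl_2(x+a_k;q)\,e\Big(\frac{hx}q\Big),\qquad S(\ba;q)=S(\ba,0;q).
\end{equation}
By multiplicativity, it is enough to study them for prime powers $q=p^n$, where the trivial bound is $\OO_k(q)$. For prime moduli the answer is known. By Fouvry, Kowalski, and Michel \cite[Corollary 1.6 and \S3]{FKM}, who also survey the applications,
\begin{equation}
\label{prime-case}
S(\ba,h;p)\ll_kp^{1/2}
\end{equation}
unless $p\mid h$ and every class modulo $p$ occurs an even number of times among the $a_i$. Since $S(\ba;q)$ is elementary for $k\leqslant2$, we assume throughout that
\[ k\geqslant3,\qquad\text{and we write}\qquad K=\lceil k/2\rceil. \]

\subsection{Prime power moduli and earlier bounds}
For $n\geqslant2$, the sum \eqref{basic-sum} unfolds into exponential sums whose phases are sums of square roots, and these may have very degenerate stationary points. Ricotta and Royer \cite{RR} studied such sums for fixed $n$ as $p\to\infty$; see also the result of Fouvry and Ganguly for $q=p^2$ described in \cite[\S1.2]{MRS}. Mili\'cevi\'c and Zhang \cite{MZ} obtained a small power saving as $n\to\infty$ when no two shifts are too close. The strongest general bound we know of is due to Mili\'cevi\'c, Robinson, and Shupe \cite{MRS}. It involves their measure of alignment, which we restate in an equivalent form.

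\begin{definition}
\label{Delta-def}
For $\ba\in\ZZ_p^k$, let $\Da(\ba)$ be the largest $1\leqslant\Delta\leqslant n$ such that each of the sets $\{i:a_i\equiv t\bmod p\}$ has a partition $I\sqcup I'$ with $|I|=|I'|$ and
\[ \sum_{i\in I}a_i^j\equiv\sum_{i\in I'}a_i^j\pmod{p^\Delta}\qquad(1\leqslant j\leqslant|I|). \]
If there is no such $\Delta$, as is always the case for odd $k$, let $\Da(\ba)=0$. For $h\in\ZZ_p$, put $\Da(\ba,h)=\min(\Da(\ba),v(h))$, where $v$ is the $p$-adic valuation.
\end{definition}

The main theorem of \cite{MRS} states that, for odd $p$,
\begin{equation}
\label{MRS-bound}
S(\ba;q)\ll_kp^{\,n-\frac{n-\Da(\ba)-1}{K}+1}.
\end{equation}
This is trivial when $n-\Da(\ba)\leqslant K+1$. Whether \eqref{MRS-bound} can be improved is left open in \cite{MRS}, where the problem of finding a provably optimal bound is raised.

\subsection{Flat points and the main results}
Our first theorem solves this problem. For integers $d\geqslant2$ and $N\geqslant0$, let
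\[ \theta_d(N)=\frac12\Big(\Big\lceil\frac Nd\Big\rceil+\Big\lceil\frac{N-1}d\Big\rceil\Big),\qquad\text{so that}\qquad\theta_d(N)\geqslant\frac Nd. \]
We call $p$ \emph{large} if $p\geqslant p_0(k)$ for a suitable constant $p_0(k)$, and \emph{small} otherwise. We call an integer $0\leqslant\Delta\leqslant n$ \emph{admissible} if $k$ is even or $\Delta=0$.

\begin{theorem}
\label{main-theorem}
For every prime power $q=p^n$ and every $\ba\in\ZZ_p^k$,
\begin{equation}
\label{main-bound}
S(\ba;q)\ll_kp^{\,n-\theta_K(n-\Da(\ba))}\leqslant p^{\,n-\frac{n-\Da(\ba)}K}.
\end{equation}
For every large $p$, every $n\geqslant1$, and every admissible $\Delta$,
\begin{equation}
\label{main-sharp}
\max_{\Da(\ba)=\Delta}|S(\ba;q)|\asymp_kp^{\,n-\theta_K(n-\Delta)}.
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{main-bound} improves \eqref{MRS-bound} by a factor of at least $p^{1+1/K}$. It includes $p=2$, saves at least $p^{1/2}$ as soon as $\Da(\ba)<n$, and agrees with \eqref{prime-case} for $n=1$. The restriction to large $p$ in \eqref{main-sharp} cannot be removed (Example~\ref{example-five}). Proposition~\ref{small-primes} gives the optimal exponent at the remaining primes.
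\end{remark}

By \eqref{main-sharp}, a better exponent requires a finer invariant than $\Da(\ba)$.

\begin{definition}
\label{flat-def}
For $\ba\in\ZZ_p^k$ and $h\in\ZZ_p$, let
\[ C_{\ba}=\big\{(x,\bu)\in\ZZ_p\times(\ZZ_p^\times)^k:u_i^2=x+a_i\ (1\leqslant i\leqslant k)\big\}, \]
and for $P=(x,\bu)\in C_{\ba}$ put
\[ \tau_1(P)=h+\sum_{i=1}^ku_i^{-1},\qquad\tau_j(P)=\sum_{i=1}^ku_i^{1-2j}\quad(j\geqslant2). \]
We say that $P$ is \emph{$(m,\kappa)$-flat} if $v(\tau_j(P))\geqslant m-j\kappa$ for all $j\geqslant1$. Let $\kappa_m=\kappa_m(\ba,h)$ be the least integer $\kappa\geqslant0$ for which such a point exists ($\kappa_m=\infty$ if $C_{\ba}=\emptyset$), and let
\[ \vartheta=\vartheta(\ba,h)=\tfrac12(\kappa_n+\kappa_{n-1}). \]
\end{definition}

\begin{theorem}
\label{local-theorem}
Let $q=p^n$ with $n\geqslant2$ ($n\geqslant8$ if $p=2$), $\ba\in\ZZ_p^k$, and $h\in\ZZ_p$.
\begin{enumerate}
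\item\label{local-upper} We have $S(\ba,h;q)\ll_kp^{n-\vartheta(\ba,h)}$. If $p$ is odd and $\kappa_n>\lceil n/2\rceil$, then $S(\ba,h;q)=0$.
\item\label{local-lower} If $p$ is large and $\kappa_n<n$, then there is an $\ba'\equiv\ba\pmod{p^{n-\kappa_n}}$ such that
\[ |S(\ba',h;q)|\gg_kp^{n-\vartheta(\ba,h)}. \]
If $p$ is small and $\kappa_n\leqslant n-7$, the same holds for some $\ba'\equiv\ba\pmod{p^{n-\kappa_n-3}}$.
\end{enumerate}
\end{theorem}

Since no power of $p$ is lost, these bounds multiply well.

\begin{corollary}
\label{all-moduli}
There is a nonzero polynomial $\mathcal D_k\in\ZZ[a_1,\dots,a_k]$ such that, for all $q\geqslant1$ and $\ba\in\ZZ^k$,
\[ S(\ba;q)\ll_{k,\epsilon}q^\epsilon\min\Big(q^{1-1/K}q_\ast^{1/K},\ q^{1/2}\big(q,\mathcal D_k(\ba)\big)^{1/2}\Big), \]
where $q_\ast=\prod_{p^n\|q}p^{\Da(\ba)}$, each exponent being computed modulo the corresponding $p^n$.
\end{corollary}

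Completion of an incomplete sum brings in all frequencies $h$, and for these the exponent $1/K$ is no longer valid. The answer involves the reverse Bessel polynomials
\[ R_r(Z)=\sum_{j=0}^r\frac{(2r-j)!}{2^{r-j}j!\,(r-j)!}Z^j\in\ZZ[Z]. \]

\begin{theorem}
\label{twist-theorem}
For every prime power $q=p^n$, we have $S(\ba,h;q)\ll_kp^{n-\theta_{k+1}(n-\Da(\ba,h))}$. For every large $p$, every $n\geqslant1$, and every admissible $\Delta$,
\[ \max_{\Da(\ba,h)=\Delta}|S(\ba,h;q)|\asymp_kp^{\,n-\theta_d(n-\Delta)}, \]
where
\[ d=\begin{cases}k+1,&\Delta=0\text{ and $R_k$ splits into linear factors modulo $p$},\\ k,&\Delta=0\text{ and $R_k$ does not so split},\\ k/2+1,&\Delta\geqslant1.\end{cases} \]
\end{theorem}

Finally, we measure how often $S(\ba;q)$ is large. For real $s\geqslant2$, let $s^\ast=\min(s,k)$ if $k$ is even, let $s^\ast=s$ if $k$ is odd, and put
\[ \beta_k(s)=\min_{r\in\{2,\dots,K\}}\Big(\frac{s^\ast-1}r+\frac{r-1}2\Big). \]

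\begin{theorem}
\label{moment-theorem}
For large $p$, $q=p^n$ with $n\geqslant2$, and $s\geqslant2$,
\[ p^{-s}q^{s-\beta_k(s)}\ll_{k,s}\frac1{q^k}\sum_{\ba\bmod q}|S(\ba;q)|^s\ll_{k,s}n^2q^{s-\beta_k(s)}. \]
The factor $p^{-s}$ may be omitted if $K!\mid n$.
\end{theorem}

\begin{remark}
Thus, for $k\geqslant4$ and $n\to\infty$, the $s$th moment is $q^{s/2+o(1)}$ precisely when $s\leqslant4$. The minimizing $r$ changes at the values $s^\ast=r(r+1)/2+1$, which are the convergence exponents of the singular integrals in Tarry's problem \cite{ACK}. We do not determine the exact power of $n$ in Theorem~\ref{moment-theorem}.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. From \cite{MRS} we take the idea of viewing the derivatives of the phase as odd power sums of a tuple $\by$ and comparing $\by$ with $-\by$ through Newton's identities. Lemma~\ref{hua-lemma} is Hua's recursion \cite{Hua}, in the form developed by Cochrane and Zheng \cite{CZ}; see \cite{CG} for recent results on rational phases. The quantity $p^{\kappa_n}$ is a discrete version of the $H$-functional of \cite{ACK}, which Wright \cite{Wright} used to prove upper and lower bounds for complete sums with polynomial phases. The vanishing of odd power sums of the zeros of Bessel polynomials is classical \cite{Burchnall,IK}.
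\end{remark}

\subsection{Organization of the paper}
Section~\ref{prelim-section} turns \eqref{basic-sum} into an integral over $C_{\ba}$ and disposes of prime moduli. Section~\ref{alignment-section} relates the $\tau_j$ to $\Da(\ba)$. The two parts of Theorem~\ref{local-theorem} are proved in sections~\ref{strat-section} and~\ref{perturb-section}; the second rests on a mean square identity which separates the stationary points from one another. Sections~\ref{main-section}, \ref{twist-section}, and~\ref{moment-section} deduce the remaining results.

\subsection{Notation}
We write $e(z)=e^{2\pi iz}$ and $x^+=\max(x,0)$. The character $\psi$ of $\QQ_p/\ZZ_p$ is given by $\psi(a/p^m)=e(a/p^m)$ for $a\in\ZZ$, and Haar measure gives $\ZZ_p$ mass $1$. Implied constants may depend on $k$, so that $p^{\OO(1)}\asymp1$ for small $p$. The power sums and elementary symmetric polynomials of $\by=(y_1,\dots,y_k)$ are denoted by $\sigma_m$ and $e_m$, with $e_m=0$ for $m>k$. To $P=(x,\bu)\in C_{\ba}$ we always attach $y_i=1/u_i$, so that $\tau_1=h+\sigma_1$ and $\tau_j=\sigma_{2j-1}$ for $j\geqslant2$.

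\section{Preliminaries}
\label{prelim-section}

\subsection{Sums over finite fields}
We use Weil's bounds in the following form \cite{Weil,Bombieri}. Let $\mathcal X$ be a smooth geometrically irreducible affine curve over $\FF_p$, and let $\Phi$ be a nonconstant regular function on $\mathcal X$ of degree less than $p$. Then
\begin{equation}
\label{weil}
|\mathcal X(\FF_p)|=p+\OO(p^{1/2}),\qquad\sum_{P\in\mathcal X(\FF_p)}e(\Phi(P)/p)\ll p^{1/2},
\end{equation}
with constants depending only on the genus, the number of points at infinity, and $\deg\Phi$.

\begin{lemma}
\label{count-lemma}
Let $p$ be large and $1\leqslant r\leqslant K-1$. The system $\sigma_1=\sigma_3=\dots=\sigma_{2r-1}=0$ has $\asymp p^{k-r}$ solutions in $(\FF_p^\times)^k$. For $\asymp p^{k-r}$ of them, the $y_i^2$ take more than $k/2$ values, and these solutions are nonsingular. If $k$ is odd, all solutions are nonsingular.
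\end{lemma}

\begin{proof}
By orthogonality and \eqref{weil}, there are $p^{-r}(p-1)^k+\OO(p^{k/2})$ solutions, and $k-r\geqslant(k+1)/2$. Only $\OO(p^{k/2})$ tuples have at most $k/2$ distinct squares. The Jacobian matrix $((2j-1)y_i^{2j-2})$ has rank $r$ as soon as the $y_i^2$ take at least $r$ values. If a solution has fewer distinct squares, Vandermonde's determinant shows that each $c\in\FF_p^\times$ occurs in it as often as $-c$, so $k$ is even.
\end{proof}

\begin{lemma}
\label{n1-lemma}
Theorems~\ref{main-theorem} and~\ref{twist-theorem} hold for $n=1$.
\end{lemma}

\begin{proof}
Since $\theta_d(1)=1/2$ and $\theta_d(0)=0$, the upper bounds are \eqref{prime-case} and the trivial bound. Let $f(x)=\Kl_2(x;p)$ for $x\neq0$ and $f(0)=0$. Opening the Kloosterman sums gives
\[ \frac1p\sum_{a\bmod p}f(x+a)f(x'+a)=\mathbf 1_{x=x'}+\OO(1/p). \]
Hence, for each $h$, the mean of $|S(\ba,h;p)|^2$ over $\ba$ is $p+\OO(1)$. The tuples with $\Da(\ba)=1$ have density $\OO(p^{-K})$ and contribute $\OO(1)$ to it. This gives the lower bounds for $\Delta=0$. For $\Delta=1$ and even $k$, H\"older's inequality gives $S(\bm0;p)=\sum_xf(x)^k\gg p$.
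\end{proof}

All our upper bounds are trivial for bounded $q$. \emph{From now on we assume that $n\geqslant2$, and that $n\geqslant8$ if $p=2$.}

\subsection{An integral representation}

\begin{lemma}
\label{kloost-lemma}
For $a\in\ZZ_p^\times$, we have $\Kl_2(a;q)=\sum_{u\in\ZZ_p,\,u^2=a}\gamma(u)\psi(2u/q)$. For odd $p$, the factor $\gamma(u)$ depends only on $q$ and $u\bmod p$, and $|\gamma(u)|=\gamma(u)\gamma(-u)=1$. For $p=2$, it depends only on $q$ and $u\bmod8$, and $|\gamma(u)|=\sqrt2$.
\end{lemma}

\begin{proof}
For odd $p$ this is the classical evaluation \cite[Lemma 2]{MZ}, with $\gamma(u)=\varepsilon_q(\frac uq)$ and $\varepsilon_q=1$ or $i$ according as $q\equiv1$ or $3\pmod4$.

Let $p=2$ and $\ell=\lfloor n/2\rfloor-1$. Translating $z$ by multiples of $2^{\lceil n/2\rceil}$ restricts the sum defining $\Kl_2(a;q)$ to $z^2\equiv a\pmod{2^{\ell+1}}$, that is, to $z=u(1+t)$ with $u^2=a$ and $t\in2^\ell\ZZ_2$. As $3\ell\geqslant n$, we then have $z+a/z\equiv2u+ut^2\pmod q$. Thus $\gamma(u)=q^{1/2}\int_{2^\ell\ZZ_2}\psi(ut^2/q)\,dt$, which equals $1+\psi(u/4)$ for even $n$ and $\sqrt2\,\psi(u/8)$ for odd $n$.
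\end{proof}

Give $C_{\ba}$ the measure $dx$ on each sheet. For $P=(x,\bu)\in C_{\ba}$ and $B\subseteq C_{\ba}$, put
\[ F(P)=hx+2\sum_iu_i,\qquad\gamma(P)=\prod_i\gamma(u_i),\qquad J(B)=\int_B\gamma\,\psi(F/q)\,dx. \]
Lemma~\ref{kloost-lemma} gives
\begin{equation}
\label{integral}
S(\ba,h;q)=qJ(C_{\ba}).
\end{equation}

\subsection{Discs}
Let $\eta=0$ for odd $p$ and $\eta=2$ for $p=2$. The numbers $4^{j-1}\binom{-1/2}{j-1}$ and $4^{j-1}\cdot2\binom{1/2}j$ are, up to sign, a central binomial coefficient and a Catalan number. So $\binom{-1/2}{j-1}$ and $2\binom{1/2}j$ have valuation at least $-\eta(j-1)$, and they are units if $j\leqslant k+1$ and $p>2k$.

For $\kappa\geqslant1$ ($\kappa\geqslant4$ if $p=2$), the \emph{disc of depth $\kappa$} about $P=(x,\bu)$ is
\[ B_\kappa(P)=\{P_z:z\in p^\kappa\ZZ_p\},\qquad P_z=\Big(x+z,\big(u_i(1+z/u_i^2)^{1/2}\big)_i\Big), \]
where the square root is the binomial series. The discs of depth $\kappa$ partition $C_{\ba}$, each has measure $p^{-\kappa}$, and $\gamma$ is constant on each. We have
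\begin{equation}
\label{taylor}
F(P_z)=F(P)+\sum_{j\geqslant1}2\binom{1/2}j\tau_j(P)z^j,\qquad\frac d{dz}F(P_z)=\sum_{j\geqslant1}\binom{-1/2}{j-1}\tau_j(P)z^{j-1},
\end{equation}
and likewise $\tau_j(P_z)=\sum_{l\geqslant0}\binom{1/2-j}l\tau_{j+l}(P)z^l$. Consequently, if $p$ is odd, $\kappa\geqslant1$, and $P$ is $(m,\kappa)$-flat, then every point of $B_\kappa(P)$ is $(m,\kappa)$-flat and $F$ is constant modulo $p^m$ on this disc. For every $p$, an $(n-1,\kappa)$-flat point is $(n,\kappa+1)$-flat, so
\begin{equation}
\label{theta-min}
\kappa_{n-1}\leqslant\kappa_n\leqslant\kappa_{n-1}+1,\qquad\vartheta=\min\big(\kappa_n,\kappa_{n-1}+\tfrac12\big).
\end{equation}

\section{The alignment argument}
\label{alignment-section}

\subsection{Odd power sums}
A monomial of odd weight contains a factor of odd weight. Newton's identities therefore show that, for odd $m\geqslant1$,
\begin{equation}
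\label{newton}
\sigma_m\in(e_1,e_3,\dots,e_m),\qquad m!\,e_m\in(\sigma_1,\sigma_3,\dots,\sigma_m),
\end{equation}
as ideals of $\ZZ[\by]$. If $A(Z)=\prod_i(1+y_iZ)$ has even part $A_0$ and odd part $A_1$, then also
\begin{equation}
\label{generating}
\frac{A(Z)}{A(-Z)}=\exp(2L(Z)),\qquad\frac{A_1(Z)}{A_0(Z)}=\tanh L(Z),\qquad L(Z)=\sum_{m\geqslant1\text{ odd}}\frac{\sigma_m}mZ^m.
\end{equation}
For $\by\in(\ZZ_p^\times)^k$, let $\omega=\omega(\by)=\min_{j\geqslant1}v(\sigma_{2j-1})$, which may be infinite.

\begin{lemma}
\label{omega-lemma}
Let $\by\in(\ZZ_p^\times)^k$. Then:
\begin{enumerate}
\item\label{om1} $\min_{2\leqslant j\leqslant k+1}v(\sigma_{2j-1})=\omega$;
\item\label{om2} $\min_{1\leqslant j\leqslant K}v(\sigma_{2j-1})\leqslant\omega+v(k!)$;
\item\label{om3} if $k$ is even, $p>k+1$, and $\omega\geqslant1$, then $\min_{2\leqslant j\leqslant K+1}v(\sigma_{2j-1})=\omega$.
\end{enumerate}
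\end{lemma}

\begin{proof}
The sequence $(\sigma_{2j-1})_j$ satisfies the linear recurrence with characteristic polynomial $\prod_i(Y-y_i^2)$. Its constant term is a unit, so the recurrence runs over $\ZZ_p$ in both directions. This gives \eqref{om1}. Item \eqref{om2} follows from the second inclusion in \eqref{newton} for odd $m\leqslant k$, followed by the first.

If \eqref{om3} fails, then \eqref{om2} shows that $v(\sigma_1)=\omega$ and that $v(\sigma_m)>\omega$ for $m=3,5,\dots,k+1$. The coefficient of $Z^{k+1}$ in $A_1=A_0\tanh L$ then gives $0\equiv e_k\sigma_1\pmod{p^{\omega+1}}$. This is impossible, since $e_k$ is a unit.
\end{proof}

In particular, flatness need only be checked for $j\leqslant k+1$, and only for $j\leqslant K$ if $h=0$ and $p>k$.

\subsection{Comparison with the measure of alignment}
The next lemma plays the role of the determinant argument in \cite[\S3]{MRS}.

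\begin{lemma}
\label{align-lemma}
At every point of $C_{\ba}$, we have $\min(n,\omega)\leqslant\Da(\ba)+c$, where $c=\OO(1)$, and $c=0$ if $p>k$.
\end{lemma}

\begin{proof}
For every $g\in\ZZ_p[Y,Y^{-1}]$ we have
\begin{equation}
\label{laurent}
\sum_ig(y_i)\equiv\sum_ig(-y_i)\pmod{p^\omega},
\end{equation}
since the recurrence above also gives $v(\sigma_m)\geqslant\omega$ for negative odd $m$.

Let $p'=p$ for odd $p$ and $p'=4$ for $p=2$. Fix an index $i_0$, and let $I$ and $I'$ be the sets of $i$ with $y_i\equiv y_{i_0}$ and $y_i\equiv-y_{i_0}\pmod{p'}$, respectively. Then $I\sqcup I'=\{i:a_i\equiv a_{i_0}\bmod p\}$. Factor $\prod_i(Y^2-y_i^2)=Q_1Q_2$ into monic polynomials, where $Q_1$ collects the roots congruent to $y_{i_0}$ modulo $p'$. The resultant $\varrho$ of $Q_1$ and $Q_2$ is a unit for odd $p$, and $v(\varrho)=k^2$ for $p=2$.

Write $\varrho=U_1Q_1+U_2Q_2$ in $\ZZ_p[Y]$. Then $U_2Q_2$ equals $\varrho$ at the roots of $Q_1$ and vanishes at those of $Q_2$. Taking $g=U_2Q_2\cdot(Y^{-2}-x)^j$ in \eqref{laurent}, we get
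\[ \varrho\sum_{i\in I}a_i^j\equiv\varrho\sum_{i\in I'}a_i^j\pmod{p^\omega}\qquad(j\geqslant0). \]
If $p^{\omega-v(\varrho)}>k$, the case $j=0$ gives $|I|=|I'|$. As $i_0$ was arbitrary, it follows that $\Da(\ba)\geqslant\min(n,\omega-v(\varrho))$. So in all cases the lemma holds with $c=v(\varrho)+\lfloor\log_pk\rfloor$.
\end{proof}

\subsection{Branches}
To avoid losing a power of $p$, we must treat the discs of depth $1$ together.

\begin{lemma}
\label{branch-lemma}
Let $p$ be large. Then $C_{\ba}$ is a disjoint union of at most $2^k$ sets, called \emph{branches}, such that each branch $\mathcal C$ is a union of $p+\OO(p^{1/2})$ discs of depth $1$ and has the following properties.
\begin{enumerate}
\item\label{br1} The quantity $\nu=\min_{j\geqslant1}v(\tau_j(P))$ is the same for all $P\in\mathcal C$.
\item\label{br2} If $\nu<\infty$, then $v(\tau_1)=\nu$ on all but $\OO(1)$ of these discs.
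\item\label{br3} If $\nu\geqslant n$, then $J(\mathcal C)=1+\OO(p^{-1/2})$. If $\nu=n-1$, then $J(\mathcal C)\ll p^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each class modulo $p$ met by $\ba$, choose one entry $t=a_{i_t}$. Let $T$ be the set of these entries, and put $w_t=u_{i_t}$. For $a_i\equiv t\pmod p$ we have
\[ u_i=\epsilon_iw_t\big(1+(a_i-t)/w_t^2\big)^{1/2},\qquad\epsilon_i=\pm1,\quad\epsilon_{i_t}=1. \]
A branch is the set of points with given signs $\epsilon_i$. Its discs of depth $1$ correspond to the $\FF_p$-points of the smooth curve
\[ \mathcal X:\qquad w_t^2=x+t,\quad w_t\neq0\qquad(t\in T). \]
The $x+t$ are independent modulo squares in $\overline{\FF}_p(x)$. Hence $\mathcal X$ is geometrically irreducible, of genus $\OO(1)$, and $1$ and the $w_t$ are linearly independent over $\FF_p(x)$. The number of discs is now given by \eqref{weil}.

Put $\delta_{t,j}=\sum_{a_i\equiv t}\epsilon_i(a_i-t)^j$ for $j\geqslant0$. On $\mathcal C$, for every $m\geqslant0$,
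\begin{equation}
\label{branch-expansion}
\sum_iu_i^{1-2m}=\sum_{t\in T}\sum_{j\geqslant0}\binom{1/2-m}j\delta_{t,j}w_t^{1-2m-2j}.
\end{equation}
Let $\nu$ be the least valuation among $h$ and all the $\delta_{t,j}$. Then $F$ and all the $\tau_j$ have valuation at least $\nu$ on $\mathcal C$, which proves \eqref{br1} if $\nu=\infty$.

Suppose that $\nu<\infty$. The sequence $(\delta_{t,j})_j$ satisfies a recurrence of order at most $k$ with coefficients in $p\ZZ_p$, so $v(\delta_{t,j})>\nu$ for $j\geqslant k$. By \eqref{branch-expansion}, $p^{-\nu}F$ and $p^{-\nu}\tau_1$ therefore reduce to regular functions $\Phi$ and $\Phi'=d\Phi/dx$ on $\mathcal X$ of degree $\OO(1)$. Explicitly, $\Phi'$ is the reduction of
\[ p^{-\nu}h+\sum_{t\in T}w_t\sum_{0\leqslant j<k}\binom{-1/2}j\frac{p^{-\nu}\delta_{t,j}}{(x+t)^{j+1}}. \]
By linear independence, $\Phi'\neq0$. So $\Phi'$ has $\OO(1)$ zeros, which is \eqref{br2}. Moreover, its expansion at any point in the local parameter $x-x(P)$ is nonzero. This expansion is the reduction of $p^{-\nu}$ times the second series in \eqref{taylor}, so $v(\tau_j(P))=\nu$ for some $j$. This proves \eqref{br1}.

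Finally, let $\nu\geqslant n-1\geqslant1$. The integers $\delta_{t,0}$ are divisible by $p$ and at most $k$ in size, so they vanish. Thus the $u_i$ fall into pairs of opposite classes modulo $p$, and $\gamma=1$ on $\mathcal C$. If $\nu\geqslant n$, the integrand in $J(\mathcal C)$ equals $1$. If $\nu=n-1$, then $J(\mathcal C)=p^{-1}\sum_{\mathcal X(\FF_p)}e(\Phi/p)$, and \eqref{weil} applies.
\end{proof}

\section{The stratification argument}
\label{strat-section}

\subsection{Hua's recursion}
For a power series $G$ over $\QQ_p$ converging on a ball $B=z_0+p^\kappa\ZZ_p$, define the \emph{level} of $B$ to be minus the least valuation of the coefficients of $\frac d{dt}G(z_0+p^\kappa t)$. It does not depend on the choice of $z_0\in B$. Let $N_0=2$ for odd $p$ and $N_0=3$ for $p=2$.

\begin{lemma}
\label{hua-lemma}
Let $G\in\QQ_p[[z]]$ satisfy $G'=p^{-N}g$, where $N\geqslant N_0$, $g\in\ZZ_p[[z]]$, and the reduction of $g$ modulo $p$ vanishes to order $\mu<\infty$ at $0$. Then there are at most $\mu$ disjoint balls $B\subseteq p\ZZ_p$, each of level less than $N_0$, such that
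\[ \int_{p\ZZ_p}\psi(G(z))\,dz=\sum_B\int_B\psi(G(z))\,dz. \]
\end{lemma}

\begin{proof}
First let $\mu=0$. At any $z\in p\ZZ_p$, the $j$th Taylor coefficient of $G$ has valuation at least $-N-v(j)$. Since $j(N-1)-N-v(j)\geqslant0$ for $j\geqslant2$, we get
\[ G(z+p^{N-1}t)\equiv G(z)+g(z)t/p\pmod{\ZZ_p}\qquad(t\in\ZZ_p). \]
As $g(z)$ is a unit, the integral vanishes.

For $\mu\geqslant1$, we use induction on $N$. Write $g(pt)=p^\ell g_1(t)$, where $g_1$ is integral with nonzero reduction. Then $1\leqslant\ell\leqslant\mu$, and this reduction is a polynomial of degree at most $\mu$. The level of $p\ZZ_p$ is $N_1=N-1-\ell$. If $N_1<N_0$, take $B=p\ZZ_p$. Otherwise apply the lemma, with $N_1$ in place of $N$, to the series $G(p(c+z))$ for $c=0,\dots,p-1$. The corresponding orders of vanishing are the multiplicities of $c$ as a root of $g_1$ modulo $p$, and their sum is at most $\mu$.
\end{proof}

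\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{local-theorem}\eqref{local-upper}]
By \eqref{integral}, we must show that $J(C_{\ba})\ll p^{-\vartheta}$. By \eqref{taylor}, the level of $B_\kappa(P)$ for the phase $F/q$ is
\begin{equation}
\label{level}
\max_{j\geqslant1}\bigg(n-j\kappa-v\bigg(\binom{-1/2}{j-1}\tau_j(P)\bigg)\bigg).
\end{equation}

\emph{Large $p$.} Consider a branch $\mathcal C$. If $\nu\geqslant n$, then $\vartheta=0$, and if $\nu=n-1$, then $\vartheta\leqslant1/2$. In both cases $J(\mathcal C)\ll p^{-\vartheta}$ by Lemma~\ref{branch-lemma}\eqref{br3}.

Let $\nu\leqslant n-2$. We apply Lemma~\ref{hua-lemma} to each disc of depth $1$, with $N=n-\nu$. Here $\mu\leqslant k$ by Lemma~\ref{omega-lemma}\eqref{om1}, and $\mu=0$ with $\OO(1)$ exceptions by Lemma~\ref{branch-lemma}\eqref{br2}. Hence $J(\mathcal C)$ is a sum of $\OO(1)$ terms $J(B_\kappa(P))$, over discs of level at most $1$. We note for later use that this implies
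\begin{equation}
\label{crude}
J(\mathcal C)\ll p^{-1}\qquad(\nu\leqslant n-2).
\end{equation}

By Lemma~\ref{omega-lemma}\eqref{om1}, the maximum of $n-j\kappa-v(\tau_j(P))$ is attained only for $j\leqslant k+1$, and so it equals \eqref{level}. If the level is at most $0$, then $P$ is $(n,\kappa)$-flat, and $|J(B_\kappa(P))|\leqslant p^{-\kappa}\leqslant p^{-\kappa_n}$. If the level is $1$, then $P$ is $(n-1,\kappa)$-flat. In this case $p^{1-n}(F(P_{p^\kappa t})-F(P))$ reduces modulo $p$ to a nonconstant polynomial in $t$ of degree at most $k+1$, and \eqref{weil} gives
\[ J(B_\kappa(P))\ll p^{-\kappa-1/2}\leqslant p^{-\kappa_{n-1}-1/2}. \]
By \eqref{theta-min}, both bounds are $\OO(p^{-\vartheta})$.

\emph{Small $p$.} Let $c_1\geqslant0$ be the largest valuation of $\binom{-1/2}{j-1}$ for $1\leqslant j\leqslant k+1$, and let $c=c_1+2k+4$. Split $C_{\ba}$ into $\OO(1)$ discs $B_{c+1}(P)$, and for each consider $G(z)=F(P_{p^cz})/q$ on $p\ZZ_p$.

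Suppose that $G'\neq0$. The least of the $v(\tau_j(P))$ is attained at some $j_0\leqslant k+1$. For $j>j_0$, the valuation of the coefficient of $z^{j-1}$ in $G'$ exceeds that of $z^{j_0-1}$ by at least $(j-j_0)c-2(j-1)-c_1>0$. So $G'=p^{-N}g$ with $g$ integral and $\mu\leqslant k$. If $N\geqslant N_0$, we apply Lemma~\ref{hua-lemma}. If $N<N_0$ or $G'=0$, the disc itself has level at most $2$.

Thus $J(C_{\ba})$ is a sum of $\OO(1)$ integrals over discs $B_\kappa(P')$ of level at most $2$. By \eqref{level} for $j\leqslant k+1$, each such $P'$ is $(n,\kappa+c_1+2)$-flat. Hence each integral is $\ll p^{-\kappa}\ll p^{-\kappa_n}\leqslant p^{-\vartheta}$.

\emph{Vanishing.} Let $p$ be odd and $\kappa=\lceil n/2\rceil$. On $B_\kappa(P)$ we have $F(P_z)\equiv F(P)+\tau_1(P)z\pmod q$. So $J(B_\kappa(P))=0$ unless $v(\tau_1(P))\geqslant n-\kappa$, in which case $P$ is $(n,\kappa)$-flat.
\end{proof}

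\section{The perturbation argument}
\label{perturb-section}

The obstacle to a lower bound is that the contributions of different discs may cancel. Varying the last digits of $\ba$ makes them orthogonal.

\begin{lemma}
\label{parseval-lemma}
For odd $p$, let $1\leqslant m\leqslant n-1$ and $\kappa=n-m$. For $p=2$, let $4\leqslant m\leqslant n-3$ and $\kappa=n-m+1$. Then
\[ \int_{\ZZ_p^k}|S(\ba+p^m\bb,h;q)|^2\,d\bb=q^2\sum_B|J(B)|^2, \]
where $B$ runs over the discs of depth $\kappa$ in $C_{\ba}$.
\end{lemma}

\begin{proof}
The substitution $u_i\mapsto u_i(1+p^mb_i/u_i^2)^{1/2}$ maps $C_{\ba}$ bijectively to $C_{\ba+p^m\bb}$ and preserves $x$ and $\gamma$. Therefore
\begin{gather*}
S(\ba+p^m\bb,h;q)=q\int_{C_{\ba}}\gamma\,\psi(F/q)\prod_{i=1}^k\chi_{u_i}(b_i)\,dx,\\
\chi_u(b)=\psi\bigg(\frac1q\sum_{j\geqslant1}2\binom{1/2}ju^{1-2j}p^{mj}b^j\bigg).
\end{gather*}
For units $u$ and $w$, the difference $u^{1-2j}-w^{1-2j}$ is a multiple of $u^{-1}-w^{-1}$. Hence
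\[ \chi_u(b)\overline{\chi_w(b)}=\psi\big(p^{m-n}(u^{-1}-w^{-1})\phi(b)\big),\qquad\phi(b)=b+\sum_{j\geqslant2}\phi_jb^j, \]
with $v(\phi_j)\geqslant(m-\eta)(j-1)\geqslant j-1$. The map $\phi$ is an isometry of $\ZZ_p$, so it preserves measure. It follows that $\chi_u=\chi_w$ if $u\equiv w\pmod{p^{n-m}}$, and that $\chi_u$ and $\chi_w$ are orthogonal otherwise. Finally, the subsets of $C_{\ba}$ on which $\bu$ has a given value modulo $p^{n-m}$ are exactly the discs of depth $\kappa$.
\end{proof}

Let $M_{\ba}(m,\kappa)$ be the measure of the set of $(m,\kappa)$-flat points. For large $p$, this set is a union of discs of depth $\kappa$ if $\kappa\geqslant1$, and of branches if $\kappa=0$. Thus
\begin{equation}
\label{M-lower}
M_{\ba}(m,\kappa_m)\gg p^{-\kappa_m}.
\end{equation}
For large $p$ and $1\leqslant\kappa\leqslant n-1$, the integer $p^\kappa M_{\ba}(n,\kappa)$ counts the $(n,\kappa)$-flat discs of depth $\kappa$. On each of them $|J(B)|=p^{-\kappa}$, so Lemma~\ref{parseval-lemma} gives
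\begin{equation}
\label{mean-square}
\int_{\ZZ_p^k}|S(\ba+p^{n-\kappa}\bb,h;q)|^2\,d\bb\geqslant p^{2(n-\kappa)}\cdot p^\kappa M_{\ba}(n,\kappa).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{local-theorem}\eqref{local-lower}]
Let $p$ be large. If $\kappa_n=0$, some branch has $\nu\geqslant n$, and Lemma~\ref{branch-lemma}\eqref{br3} and \eqref{crude} give $|S(\ba,h;q)|\geqslant q/2$.

Let $\kappa_n\geqslant1$. We claim that $M_{\ba}(n,\kappa_n)\gg p^{-\kappa_{n-1}}$. If $\kappa_n=\kappa_{n-1}$, this is \eqref{M-lower}. If $\kappa_n=\kappa_{n-1}+1$, it follows from \eqref{M-lower} and $M_{\ba}(n,\kappa_n)\geqslant M_{\ba}(n-1,\kappa_{n-1})$. So the right side of \eqref{mean-square} with $\kappa=\kappa_n$ is $\gg p^{2n-\kappa_n-\kappa_{n-1}}$, as required.

For small $p$, use Lemma~\ref{parseval-lemma} with $m=n-\kappa_n-3$, and keep only the disc $B$ about one $(n,\kappa_n)$-flat point. By \eqref{taylor}, $F$ is constant modulo $q$ on $B$, so $|J(B)|\gg p^{-\kappa_n}\gg p^{-\vartheta}$.
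\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}
\label{main-section}

We record two direct consequences of Definition~\ref{flat-def}. Let $d\geqslant2$ and $0\leqslant D\leqslant n$.
\begin{enumerate}
\item[(A)] If $\min(n,v(\tau_1),\dots,v(\tau_d))\leqslant D$ at every point of $C_{\ba}$, then $\vartheta\geqslant\theta_d(n-D)$.
\item[(B)] If, at some point, $\tau_1=\dots=\tau_{d-1}=0$ and $v(\tau_j)\geqslant D$ for all $j$, then $\vartheta\leqslant\theta_d(n-D)$ and $\kappa_n\leqslant\lceil(n-D)/d\rceil$.
\end{enumerate}
Indeed, for $m\in\{n-1,n\}$ we have $\kappa_m\geqslant\lceil(m-D)/d\rceil$ in case (A), and the reverse inequality in case (B). We also note from Definition~\ref{Delta-def} that
\begin{equation}
\label{stability}
\ba'\equiv\ba\pmod{p^m}\quad\Longrightarrow\quad\min(m,\Da(\ba'))=\min(m,\Da(\ba)).
\end{equation}
To construct examples, we start from a tuple $\by\in(\ZZ_p^\times)^k$ and take $a_i=y_i^{-2}$, together with the point $P=(0,(1/y_i)_i)\in C_{\ba}$.

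\subsection{The maximal order}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $h=0$. By Lemmata~\ref{omega-lemma}\eqref{om2} and~\ref{align-lemma}, (A) applies with $d=K$ and $D=\min(n,\Da(\ba)+c)$, where $c=\OO(1)$, and $c=0$ for large $p$. So Theorem~\ref{local-theorem}\eqref{local-upper} gives \eqref{main-bound}.

Now let $p$ be large. We first find an $\ba$ with $\Da(\ba)=\Delta$ to which (B) applies with $d=K$ and $D=\Delta$.

If $\Delta=0$, take a solution from Lemma~\ref{count-lemma} with $r=K-1$ and more than $k/2$ distinct squares. Lift it by Hensel's lemma to a solution $\by\in(\ZZ_p^\times)^k$. Some class modulo $p$ contains exactly one $a_i$, so $\Da(\ba)=0$.

If $\Delta\geqslant1$, then $k=2K$. With $z_j=j$ and $D=\Delta$, let $\by$ consist of the roots of
\begin{equation}
\label{construction}
Q(Y)+p^DY,\qquad Q(Y)=\prod_{j=1}^K(Y^2-z_j^2).
\end{equation}
By Hensel's lemma, these roots $y_j^\pm$ lie in $\ZZ_p^\times$ and satisfy
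\[ y_j^\pm\equiv\pm z_j-p^Dz_j/Q'(z_j)\pmod{p^{2D}}. \]
Hence $v(y_j^++y_j^-)=\Delta$. So $\ba$ consists of $K$ pairs $a_j^\pm$, lying in distinct classes modulo $p$, with $v(a_j^+-a_j^-)=\Delta$. This shows that $\Da(\ba)=\Delta$. Also $e_1=e_3=\dots=e_{k-3}=0$ and $e_{k-1}=-p^\Delta$, so (B) applies by \eqref{newton}.

In both cases, Theorem~\ref{local-theorem}\eqref{local-lower} provides an $\ba'\equiv\ba\pmod{p^{n-\kappa_n}}$ with $|S(\ba';q)|\gg p^{n-\theta_K(n-\Delta)}$. If $n-\Delta\geqslant2$, then $n-\kappa_n>\Delta$, and if $\Delta=n$, then $\kappa_n=0$. Either way, $\Da(\ba')=\Delta$ by \eqref{stability}.

There remains the case $\Delta=n-1\geqslant1$. Here $\kappa_{n-1}=0$, so $M_{\ba}(n,1)\geqslant M_{\ba}(n-1,0)\gg1$. By \eqref{mean-square}, the mean of $|S(\ba';q)|^2$ over $\ba'\equiv\ba\pmod{p^{n-1}}$ is $\gg q^2/p$. Those $\ba'$ with $\Da(\ba')=n$ have relative density $p^{-K}$ and contribute $\OO(q^2/p^2)$. All the others have $\Da(\ba')=n-1$, and so one of them satisfies $|S(\ba';q)|\gg qp^{-1/2}$.
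\end{proof}

\subsection{General moduli}

\begin{proof}[Proof of Corollary~\ref{all-moduli}]
For coprime $q_1$ and $q_2$, twisted multiplicativity gives
\[ S(\ba;q_1q_2)=S(\bar q_2^{\,2}\ba;q_1)\,S(\bar q_1^{\,2}\ba;q_2). \]
Neither $\Da(\ba)$ nor $\vartheta(\ba,0)$ changes when $\ba$ is multiplied by the square of a unit. So the first bound follows from \eqref{main-bound}.

As $k\geqslant3$, the linear form $\sigma_1$ does not divide $\sigma_3$. Hence, with $h=0$, the algebra $\QQ[x,u_1^{\pm1},\dots,u_k^{\pm1}]/(\tau_1,\tau_2)$ has dimension at most $k-1$, and the $k$ elements $u_i^2-x$ are algebraically dependent in it. Clearing denominators, we obtain a nonzero $\mathcal D_k$ such that $\mathcal D_k(u_1^2-x,\dots,u_k^2-x)$ lies in the ideal $(\tau_1,\tau_2)$ of $\ZZ[x,u_1^{\pm1},\dots,u_k^{\pm1}]$. Then (A) applies with $d=2$ and $p^D=(p^n,\mathcal D_k(\ba))$, and the factor at $p^n$ is $\OO(p^{(n+D)/2})$. After multiplying $\mathcal D_k$ by $\prod_{i<j}(a_i-a_j)$, this holds for $n=1$ as well, by \eqref{prime-case}.
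\end{proof}

\subsection{Small primes}
If $p=2$ and $k$ is odd, the substitution $x\mapsto x+q/2$ shows that $S(\ba;q)=0$. The other cases are as follows.

\begin{proposition}
\label{small-primes}
Let $p$ be small.
\begin{enumerate}
\item\label{sp1} If $k$ is even, there is a constant $c(k)$ such that, for $c(k)\leqslant\Delta\leqslant n$,
\[ \max_{\Da(\ba)\leqslant\Delta}|S(\ba;q)|\asymp p^{\,n-(n-\Delta)/K}. \]
\item\label{sp2} If $k$ and $p$ are odd, let $d$ be least such that $\sigma_1=\sigma_3=\dots=\sigma_{2d-1}=0$ has no solution in $(\ZZ_p^\times)^k$. Then $2\leqslant d\leqslant K$, and $\max_{\ba}|S(\ba;q)|\asymp q^{1-1/d}$ for $n\geqslant14$.
\end{enumerate}
\end{proposition}

\begin{proof}
In \eqref{sp1}, only the lower bound is needed. Use \eqref{construction} with $z_j=1+pj$ and $D$ sufficiently large in terms of $k$. The formula for $y_j^\pm$ now holds modulo $p^{2D-\OO(1)}$. So all $a_i$ are congruent modulo $p$, we have $v(a_j^+-a_j^-)=D+\OO(1)$, and all other differences have valuation $\OO(1)$.

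For a partition $I\sqcup I'$ realizing $\Da(\ba)$, Newton's identities show that $\prod_{i\in I}(Y-a_i)$ and $\prod_{i\in I'}(Y-a_i)$ agree modulo $p^{\Da(\ba)-\OO(1)}$. Substituting one of the $a_i$ for $Y$ gives $\Da(\ba)\leqslant D+c_2$, for an integer $0\leqslant c_2=\OO(1)$. Choose $D=\Delta-2c_2-14$. By (B),
\[ n-\kappa_n-3\geqslant D+\lfloor(n-D)/2\rfloor-3\geqslant D+c_2+4. \]
So Theorem~\ref{local-theorem}\eqref{local-lower} yields an $\ba'$ with $|S(\ba';q)|\gg p^{n-(n-\Delta)/K}$, and $\Da(\ba')=\Da(\ba)\leqslant\Delta$ by \eqref{stability}.

In \eqref{sp2}, the tuple $(1,1,-2,1,-1,\dots,1,-1)$ shows that $d\geqslant2$, while $d\leqslant K$ follows from \eqref{newton} and $e_k\neq0$. By compactness, (A) applies with $D=\OO(1)$ to every $\ba$. By the minimality of $d$, (B) applies with $D=0$ to some $\ba$. Now use Theorem~\ref{local-theorem}.
\end{proof}

\begin{example}
\label{example-five}
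Let $k=5$. The classical Prouhet--Tarry--Escott tuple $(1,5,9,-7,-8)$ has $\sigma_1=\sigma_3=0$. Dividing it by $2520$ leads to
\[ \ba=(2520^2,504^2,280^2,360^2,315^2). \]
For every large $p$ and $3\mid n$, some $\ba'\equiv\ba\pmod{q^{2/3}}$ therefore has $|S(\ba';q)|\asymp q^{2/3}$, although its entries are distinct modulo $p$.

For $p=3$, on the other hand, $\sigma_1=0$ forces $\prod_i(1+y_iZ)\equiv(1\pm Z^3)(1-Z^2)\pmod3$, and then $\sigma_3=3e_3\neq0$. So $d=2$, and $S(\ba;3^n)\ll3^{n/2}$ for all $\ba\in\ZZ_3^5$.
\end{example}

\section{Proof of Theorem~\ref{twist-theorem}}
\label{twist-section}

\subsection{Bessel polynomials}
We have $R_0=1$, $R_1=Z+1$, and the standard relations \cite{Grosswald}
\begin{equation}
\label{bessel-rec}
R_r=(2r-1)R_{r-1}+Z^2R_{r-2},\qquad R_r'=R_r-ZR_{r-1}.
\end{equation}
The second says that $(e^{-Z}R_r)'=-Ze^{-Z}R_{r-1}$. By induction, $e^{-Z}R_r(Z)$ is even modulo $Z^{2r+1}$. The first gives, again by induction,
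\begin{equation}
\label{bessel-det}
R_r(Z)R_{r-1}(-Z)-R_r(-Z)R_{r-1}(Z)=2(-1)^{r-1}Z^{2r-1}.
\end{equation}
Since $R_r(0)\neq0$, it follows that $R_r(Z)$ is coprime to $R_r(-Z)$ and to $R_{r-1}(Z)$, and then by \eqref{bessel-rec} that it is separable. For $r\leqslant k$, these facts persist modulo large $p$.

By \eqref{generating}, for $A(Z)=\prod_i(1+y_iZ)$ and $1\leqslant r\leqslant k$,
\begin{equation}
\label{pade}
\sigma_1=1,\ \sigma_3=\dots=\sigma_{2r-1}=0\quad\Longleftrightarrow\quad e^{-Z}A(Z)\text{ is even modulo }Z^{2r+1}.
\end{equation}
This holds over $\QQ_p$, and also over $\FF_p$ if $p>2k$.

\begin{lemma}
\label{pencil-lemma}
For every large $p$, there is a $c\in\FF_p$ such that $R_k-cR_{k-1}$ has $k$ distinct roots in $\FF_p^\times$.
\end{lemma}

\begin{proof}
Consider $\phi=R_k/R_{k-1}$, a map of degree $k$ from the complex projective line to itself. All its poles, including $\infty$, are simple. From \eqref{bessel-rec},
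\[ \phi=2k-1+Z^2\frac{R_{k-2}}{R_{k-1}},\qquad Z\phi'=\phi^2-(2k-1)\phi-Z^2. \]
The first identity shows that $0$ is a simple critical point. Differentiating the second shows that $\phi''=-2$ at every other critical point. If two distinct critical points had the same image, the second identity would force them to be $\pm Z_0$ with $Z_0\neq0$, contradicting \eqref{bessel-det}.

The monodromy group of $\phi$ is thus transitive and generated by transpositions, so it is the full symmetric group. Hence the curve over $\QQ$ of $k$-tuples of distinct nonzero points with a common finite value of $\phi$ is geometrically irreducible. It remains so modulo large $p$, and it then has an $\FF_p$-point by \eqref{weil}, applied to its smooth locus.
\end{proof}

\subsection{The maximal order of twisted sums}

\begin{proof}[Proof of Theorem~\ref{twist-theorem}]
\emph{Upper bounds.} In each case we verify (A) and apply Theorem~\ref{local-theorem}\eqref{local-upper}. If $v(h)<\omega$, then $v(\tau_1)=v(h)$. Together with Lemma~\ref{omega-lemma}\eqref{om1}, this gives
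\begin{equation}
\label{twist-min}
\min_{j\leqslant k+1}v(\tau_j)=\min(\omega,v(h)).
\end{equation}
By Lemma~\ref{align-lemma}, the bound with $d=k+1$ follows for every $p$. From now on, let $p$ be large.

Suppose that $\Delta=\Da(\ba,h)\geqslant1$, so that $k$ is even and $p\mid h$. At a point with $\omega=0$, one of $\tau_1,\dots,\tau_K$ is a unit, by Lemma~\ref{omega-lemma}\eqref{om2}. At a point with $\omega\geqslant1$, Lemma~\ref{omega-lemma}\eqref{om3} allows us to replace $k+1$ by $K+1$ in \eqref{twist-min}. So (A) holds with $d=K+1$ and $D=\Delta$.

Suppose that $\Delta=0$ and that (A) fails for $d=k$, $D=0$. Then $\tau_1\equiv\dots\equiv\tau_k\equiv0\pmod p$ at some point. If $p\mid h$, we would get $\omega\geqslant1$, and then $\Da(\ba,h)\geqslant1$ by Lemma~\ref{align-lemma}. So $\sigma_1\equiv-h$ is a unit, and we rescale $\by$ to make $\sigma_1=1$. By \eqref{pade}, the polynomials $A(Z)R_k(-Z)$ and $A(-Z)R_k(Z)$ in $\FF_p[Z]$ agree modulo $Z^{2k+1}$. They have degree $2k$, so they are equal. By coprimality, $R_k$ divides $A$, and hence splits modulo $p$.

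\emph{Lower bounds.} In each case we verify (B) with $D=\Delta$ and apply Theorem~\ref{local-theorem}\eqref{local-lower}. For $\Delta=0$, take $h=-1$, so that $\Da(\ba',h)=0$ for every $\ba'$. If $R_k$ splits modulo $p$, Hensel's lemma gives $R_k(Z)/R_k(0)=\prod_i(1+y_iZ)$ with $y_i\in\ZZ_p^\times$. Then $\tau_1=\dots=\tau_k=0$ by \eqref{pade}. Otherwise we factor in the same way a lift of the polynomial $R_k-cR_{k-1}$ of Lemma~\ref{pencil-lemma}, with $c\in\ZZ_p$. Then \eqref{pade} holds with $r=k-1$, so $\tau_1=\dots=\tau_{k-1}=0$.

For $\Delta\geqslant1$, take $h=-p^\Delta$ and $A_0=\prod_{j=1}^K(1-j^2Z^2)$, and let $A_1$ be the truncation of $A_0\tanh(p^\Delta Z)$ to degree $k-1$. By Hensel's lemma, $A_0+A_1=\prod_i(1+y_iZ)$, where $\by$ is congruent to $(1,-1,\dots,K,-K)$ modulo $p^\Delta$. Thus $v(\tau_j)\geqslant\Delta$ for all $j$, and $\Da(\ba)\geqslant\Delta$. By \eqref{generating}, $L(Z)\equiv p^\Delta Z\pmod{Z^{k+1}}$, so $\tau_1=\dots=\tau_K=0$. The resulting $\ba'$ is congruent to $\ba$ modulo $p^\Delta$, and so $\Da(\ba',h)=\Delta$ by \eqref{stability}.
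\end{proof}

\section{Proof of Theorem~\ref{moment-theorem}}
\label{moment-section}

In this section $p$ is large, $h=0$, $\beta=\beta_k(s)$, and implied constants may also depend on $s$. Note that $\beta\leqslant s^\ast/2\leqslant s^\ast-1$.

\subsection{The measure of flat configurations}
Let $V(m,\kappa)$ be the measure of the set of $\by\in(\ZZ_p^\times)^k$ with $v(\sigma_{2j-1})\geqslant m-j\kappa$ for $1\leqslant j\leqslant K$. For fixed $x$, the substitution $a_i=y_i^{-2}-x$ has unit Jacobian, so
\begin{equation}
\label{M-V}
\int_{\ZZ_p^k}M_{\ba}(m,\kappa)\,d\ba=V(m,\kappa).
\end{equation}
Put $E_m(t)=\sum_{j=1}^K(m-jt)^+$, so that $E_m(m/r)=m(r-1)/2$ for $r=1,\dots,K$.

\begin{lemma}
\label{volume-lemma}
Let $m\geqslant1$ and $\kappa\geqslant0$.
\begin{enumerate}
\item\label{vol1} If $\kappa\geqslant m/K$, then $V(m,\kappa)\gg p^{-E_m(\kappa)}$.
\item\label{vol2} If $k$ is odd, then $V(m,\kappa)\ll p^{-E_m(\kappa)}$, and $V(m,\kappa)=0$ for $\kappa<m/K$.
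\item\label{vol3} If $k$ is even, then
\[ V(m,\kappa)\ll\sum_{i\in\{0,1\}}\sum_{\lambda\geqslant0}p^{-(k-1)\lambda-ik/2-E_{m-i}(\kappa+\lambda)}. \]
\item\label{vol4} If $k$ is even, then $V(m,0)\gg p^{-(k-1)\lambda-E_m(\lambda)}$ for every integer $\lambda\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the number of $j\leqslant K$ with $m-j\kappa>0$; thus $r\leqslant K-1$ exactly when $\kappa\geqslant m/K$. By Hensel's lemma, each nonsingular solution of $\sigma_1=\sigma_3=\dots=\sigma_{2r-1}=0$ modulo $p$ contributes $p^{r-k-E_m(\kappa)}$ to $V(m,\kappa)$. If $r=K$ and $k$ is odd, there are no solutions, by \eqref{newton}. So \eqref{vol1} and \eqref{vol2} follow from Lemma~\ref{count-lemma}, the case $r=0$ being trivial.

For \eqref{vol3}, let $\xi_1,\dots,\xi_K$ be independent, with $\xi_j$ uniformly distributed in $p^{j\kappa-m}\ZZ_p$. By orthogonality,
\[ V(m,\kappa)=\mathbb E\,I(G)^k,\qquad I(G)=\int_{\ZZ_p^\times}\psi(G(y))\,dy,\qquad G(y)=\sum_{j=1}^K\xi_jy^{2j-1}. \]
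Let $W_i(\lambda)$ be the measure of the set of $y\in\ZZ_p^\times$ such that
\begin{equation}
\label{W-condition}
v(G^{(j)}(y))\geqslant-i-j\lambda\qquad(1\leqslant j\leqslant K).
\end{equation}
Either $\ZZ_p$ has level at most $1$ for $G$, or Lemma~\ref{hua-lemma}, applied to each unit class modulo $p$, reduces $I(G)$ to at most $2K-2$ balls of level at most $1$. Consider a ball of measure $p^{-\lambda}$ arising in either way, and put $i=1$ if its level is $1$ and $i=0$ otherwise. It contributes $\OO(p^{-\lambda-i/2})$ to $I(G)$, by \eqref{weil} or trivially. All its points satisfy \eqref{W-condition}, so $W_i(\lambda)\gg p^{-\lambda}$. Therefore
\[ |I(G)|^k\ll\sum_{i\in\{0,1\}}\sum_{\lambda\geqslant0}p^{-(k-1)\lambda-ik/2}W_i(\lambda). \]

Now fix $y$, $i$, and $\lambda$, let $\ell$ be the number of $j\leqslant K$ with $m-i-j(\kappa+\lambda)>0$, and fix $\xi_j$ for $j>\ell$. The affine map $(\xi_1,\dots,\xi_\ell)\mapsto(G'(y),\dots,G^{(\ell)}(y))$ has determinant equal to a power of $y$ times $\prod_{j\leqslant\ell}(2j-1)\prod_{j<j'\leqslant\ell}(2j'-2j)$, which is a unit. So the probability of \eqref{W-condition} is at most
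\[ \prod_{j\leqslant\ell}\frac{p^{i+j\lambda}}{p^{m-j\kappa}}=p^{-E_{m-i}(\kappa+\lambda)}. \]
This bounds $\mathbb E\,W_i(\lambda)$ and proves \eqref{vol3}.

For \eqref{vol4}, let $c$ run over representatives of the unit classes modulo $p^\lambda$, and take
\[ \by=(c+z_1,\dots,c+z_K,-c-z_1',\dots,-c-z_K'),\qquad\bm z,\bm z'\in(p^\lambda\ZZ_p)^K. \]
If the first $K$ power sums of $\bm z$ and $\bm z'$ agree modulo $p^m$, then so do all symmetric polynomials over $\ZZ_p$, and $\omega(\by)\geqslant m$. The vector of these power sums takes at most $p^{E_m(\lambda)}$ values modulo $p^m$. By the Cauchy--Schwarz inequality, each $c$ therefore contributes at least $p^{-k\lambda-E_m(\lambda)}$ to $V(m,0)$.
\end{proof}

\subsection{The moments}

\begin{proof}[Proof of Theorem~\ref{moment-theorem}]
The function $(s^\ast-1)t+E_m(t)$ is piecewise linear with nodes at $m/r$ ($1\leqslant r\leqslant K$), and it increases for $t\geqslant m$. It is at least $m\beta$ at every node. For even $k$, its value $Km$ at $t=0$ is also at least $m\beta$. Hence, for $m\geqslant0$,
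\begin{equation}
\label{convex}
(s^\ast-1)t+E_m(t)\geqslant m\beta\qquad(t\geqslant m/K,\text{ or $t\geqslant0$ and $k$ even}).
\end{equation}

We claim that, for $m\geqslant1$,
\begin{equation}
\label{kappa-moment}
\int_{\ZZ_p^k}p^{-s\kappa_m}\,d\ba\ll\sum_{\kappa=0}^mp^{-(s-1)\kappa}V(m,\kappa)\ll m^2p^{-m\beta}.
\end{equation}
The first inequality follows from \eqref{M-lower} and \eqref{M-V}, since every point is $(m,m)$-flat. For odd $k$, the second follows from Lemma~\ref{volume-lemma}\eqref{vol2} and \eqref{convex}. For even $k$, Lemma~\ref{volume-lemma}\eqref{vol3} with $t=\kappa+\lambda$ bounds the sum by a constant times
\[ \sum_{i\in\{0,1\}}\sum_{t\geqslant0}(t+1)p^{-(s^\ast-1)t-E_{m-i}(t)-ik/2}. \]
By \eqref{convex} and $k/2\geqslant\beta$, each power of $p$ here is at most $p^{-m\beta}$. The terms with $t>m$ sum to $\OO(mp^{-(s^\ast-1)m})$. This proves \eqref{kappa-moment}. Theorem~\ref{local-theorem}\eqref{local-upper} and \eqref{theta-min} give
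\[ |S(\ba;q)/q|^s\ll p^{-s\kappa_n}+p^{-s/2}p^{-s\kappa_{n-1}}, \]
and the upper bound follows from \eqref{kappa-moment}, because $s/2\geqslant\beta$.

For the lower bound, let $r$ attain the minimum defining $\beta$, and let $\kappa=\lceil n/r\rceil$. Then $n/K\leqslant\kappa\leqslant n-1$ and
\begin{equation}
\label{rounding}
(s^\ast-1)\kappa+E_n(\kappa)\leqslant n\beta+s,
\end{equation}
where the term $s$ may be omitted if $r\mid n$.

Suppose first that $s^\ast=s$. Apply H\"older's inequality in \eqref{mean-square}, and use the fact that the integer $p^\kappa M_{\ba}(n,\kappa)$ is at most its own $(s/2)$th power. Integrating over $\ba$, we find from \eqref{M-V} and Lemma~\ref{volume-lemma}\eqref{vol1} that
\[ \int_{\ZZ_p^k}|S(\ba;q)|^s\,d\ba\geqslant q^sp^{-(s-1)\kappa}V(n,\kappa)\gg q^sp^{-(s-1)\kappa-E_n(\kappa)}. \]
Otherwise $k$ is even and $s^\ast=k$. We have $M_{\ba}(n,0)\leqslant2^k$, and $|S(\ba;q)|\gg q$ whenever $M_{\ba}(n,0)>0$, by Theorem~\ref{local-theorem}\eqref{local-lower}. So \eqref{M-V} and Lemma~\ref{volume-lemma}\eqref{vol4} give
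\[ \int_{\ZZ_p^k}|S(\ba;q)|^s\,d\ba\gg q^sV(n,0)\gg q^sp^{-(k-1)\kappa-E_n(\kappa)}. \]
In both cases, \eqref{rounding} completes the proof.
\end{proof}

\end{document}
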